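\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\SLE}{\operatorname{SLE}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\title[A one-point proof of the H\"older exponent of SLE]{A one-point proof of the optimal H\"older exponent for the SLE path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lind and of Johansson Viklund and Lawler that identifies the optimal H\"older exponent of chordal $\SLE$ in the capacity parameterization. Optimality follows from a quadratic inequality for the tail of a H\"older seminorm, which takes the place of the correlation estimates in the original proof. The two derivative estimates that we need concern a single point, and both are read off from the martingale of the reverse flow.
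\end{abstract}

\maketitle

\section{Introduction}

The Schramm-Loewner evolution $\SLE(\kappa)$ of \cite{Sch00} is the Loewner chain driven by Brownian motion with variance parameter $\kappa\ge0$. It is generated by a curve, by work of S.~Rohde and O.~Schramm \cite{RS05} for $\kappa\ne8$ and of G.~Lawler, Schramm and W.~Werner \cite{LSW04} for $\kappa=8$. J.~Lind \cite{Lin08} found an explicit H\"older exponent for this curve and conjectured that it cannot be improved. F.~Johansson Viklund and Lawler \cite{JVL11} confirmed the conjecture. The purpose of this paper is to give a simpler proof of both halves of the resulting theorem. Put
\[
\alpha_*=1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}},\qquad
\alpha_0=\min\left\{\frac12,\,\alpha_*\right\}.
\]

\begin{Theorem}[\cite{Lin08,JVL11}]\label{main}
Let $\kappa\ge0$ and let $\gamma$ be the chordal $\SLE(\kappa)$ path in the half-plane capacity parameterization. Almost surely, both of the following statements are true.
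\begin{itemize}
\item On $[0,1]$, the path is $\alpha$-H\"older for every $\alpha<\alpha_0$ and for no $\alpha>\alpha_0$.
\item On each interval $[\epsilon,1]$ with $0<\epsilon<1$, the path is $\alpha$-H\"older for every $\alpha<\alpha_*$ and for no $\alpha>\alpha_*$.
\end{itemize}
\end{Theorem}

The proof in \cite{JVL11} rests on up-to-constants estimates for the moments of the derivative of the inverse Loewner map. The upper bound on the exponent also requires a second moment argument, with two-time correlation estimates on events that control the flow at all intermediate scales. P.~Friz and H.~Tran \cite{FT17} deduced the lower bound from the same moment estimates by a Besov embedding. Y.~Yuan \cite{Yua21} proved it, with logarithmic refinements, using the forward flow and radial Bessel processes; he remarks that optimality can also be recovered from refinements of his arguments. For $\kappa=8$, the modulus of continuity was found in \cite{KMS21} by means of Liouville quantum gravity.

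Our proof of the upper bound needs no correlation estimate. Let $p(x)$ be the probability that the $\alpha$-H\"older seminorm of $\gamma$, measured inside a fixed region of the upper half-plane, exceeds $x$. Cut $[0,1]$ into $n^2$ equal intervals. The corresponding pieces of $\gamma$ are conformal images of independent $\SLE$ paths. When $\alpha>\alpha_*$ and $n$ is large, a one-point estimate shows that on average at least two of these conformal maps double the seminorm. Inclusion-exclusion then gives
\[
p(2x)\ge 2p(x)-n^4p(x)^2
\]
for one fixed $n$ and all $x>0$, and this prevents $p(x)$ from tending to zero.

The one-point estimates also become easier. For the upper bound we can afford to lose a small power of $n$, so Doob's inequality replaces the ergodic theory of a time-changed diffusion. For the lower bound we need a moment only after integration in time, and the integrated moment follows directly from the martingale property. We do not recover the sharp moment estimates of \cite{JVL11}, which are of independent interest.

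Several ingredients are borrowed. The martingale goes back to \cite{RS05}. We use it in the form given by Lawler \cite{Law07,Law09}, to whom the idea of weighting the reverse flow by it is due. Lemma~\ref{onepoint} is a weak form of estimates in \cite{Law09,JVL11}. Passing from derivative bounds to H\"older continuity through dyadic scales follows \cite{RS05,Lin08,JVL11}, and averaging over time is also a feature of \cite{FT17}. The inequality for $p$ imitates the survival criterion for a Galton-Watson process, as used in the first-birth problem for branching random walk \cite{Kin75,Big76}. To our knowledge it has not been applied to Theorem~\ref{main} before.

Section~\ref{prelim} fixes notation and lists the facts about $\SLE$ that we quote. Section~\ref{determ} contains the estimates that hold for deterministic driving functions. In Section~\ref{proofsec} we state the two derivative estimates and deduce Theorem~\ref{main} from them. They are proved in Section~\ref{momsec}.

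\section{Preliminaries}\label{prelim}

Given a continuous real function $U$ with $U_0=0$, let $(g_t)$ solve
\[
\partial_tg_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z,
\]
and let $\hat f_t(z)=g_t^{-1}(z+U_t)$. This is a conformal map of the upper half-plane $\HH$ into itself. A superscript $(t)$ marks objects associated with the driving function $u\mapsto U_{t+u}-U_t$. Uniqueness for the differential equation gives
\begin{equation}\label{flow}
\hat f_{t+u}=\hat f_t\circ\hat f^{(t)}_u .
\end{equation}

Fix $t,y>0$. The function $Z_s=X_s+iY_s=g_{t-s}(\hat f_t(iy))-U_{t-s}$, $0\le s\le t$, is the \emph{reverse flow}. With $V_s=U_t-U_{t-s}$, it solves
\begin{equation}\label{reverse}
Z_s=iy+V_s-\int_0^s\frac{2\,du}{Z_u}.
\end{equation}
For a solution of \eqref{reverse} we write
\[
\theta_s=\arg Z_s,\qquad L_s=\log\frac{Y_s}{y},\qquad
\Delta_s=\exp\int_0^s\real\frac{2}{Z_u^2}\,du .
\]
Then
\begin{equation}\label{polar}
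dL_s=\frac{2\,ds}{|Z_s|^2},\qquad
d(Y_s^2)=4\sin^2\theta_s\,ds,\qquad
d\log\Delta_s=\cos2\theta_s\,dL_s .
\end{equation}
By construction $Z_t=\hat f_t(iy)$, and differentiating \eqref{reverse} with respect to the starting point gives $\Delta_t=|\hat f_t'(iy)|$.

For $\SLE(\kappa)$, the driving function $U$ is $\sqrt\kappa$ times a standard Brownian motion. We quote two facts about this chain. The first is presupposed by the statement of Theorem~\ref{main}, and the second is used only when $\kappa<1$.
\begin{enumerate}
\item[(A)] Almost surely, $\gamma(t)=\lim_{y\to0+}\hat f_t(iy)$ exists for all $t$ and is continuous in $t$, and $\hat f_t(\HH)$ is the unbounded component of $\HH\setminus\gamma[0,t]$. See \cite{RS05,LSW04}.
\item[(B)] If $\kappa\le4$, then almost surely $\gamma(t)\in\HH$ for all $t>0$. See \cite[Theorem 6.1]{RS05}.
\end{enumerate}
Half-plane capacity is monotone. It equals $2t$ for the hull of $\gamma[0,t]$ and $R^2$ for a half-disk of radius $R$ (see \cite[Chapter 3]{Law05}). Hence
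\begin{equation}\label{base}
\max_{s\le t}|\gamma(s)|\ge\sqrt{2t}.
\end{equation}

For deterministic $t\ge0$ and $y>0$, define
\[
\gamma^{t,y}(s)=y^{-1}\gamma^{(t)}(y^2s),\qquad 0\le s\le1 .
\]
This curve is determined by the increments of $U$ on $[t,t+y^2]$, and by Brownian scaling it has the law of $\gamma|_{[0,1]}$. It follows from \eqref{flow} and (A) that, almost surely,
\begin{equation}\label{markov}
\gamma(t+y^2s)=\hat f_t\bigl(y\,\gamma^{t,y}(s)\bigr)
\quad\text{whenever }\gamma^{t,y}(s)\in\HH .
\end{equation}

\section{Deterministic results}\label{determ}

For $K\ge2$, let $D_K$ be the convex open set
\[
D_K=\{z:\ |z|<K,\ \imag z>1/K\}.
\]
The first lemma is a standard consequence of the theorems of Bieberbach and Koebe, for which see \cite[Chapter 1]{Pom92}.

\begin{Lemma}\label{koebe}
If $f$ is a conformal map defined on $\HH$, $y>0$, $K\ge2$, and $z,w$ are distinct points of $yD_K$, then
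\[
K^{-25}|f'(iy)|\le\frac{|f(z)-f(w)|}{|z-w|}\le K^{25}|f'(iy)| .
\]
The same bounds hold for $|f'(z)|$.
\end{Lemma}

\begin{proof}
By scaling, take $y=1$. Bieberbach's inequality gives $|f''(\xi)/f'(\xi)|\le4/\imag\xi$ for $\xi\in\HH$. Along the polygonal path with vertices $i$, $iK$, $\real z+iK$, $z$, the integral of $|d\xi|/\imag\xi$ is at most $1+3\log K\le5\log K$. Thus $K^{-20}\le|f'(z)/f'(i)|\le K^{20}$ on $D_K$, and the upper bound follows by convexity. The disk of radius $|z-w|/(2K^2)$ about $z$ lies in $\HH$ and omits $w$. By the one-quarter theorem, $|f(z)-f(w)|\ge|f'(z)||z-w|/(8K^2)$, which gives the lower bound.
\end{proof}

\begin{Lemma}\label{crude}
For all $t\ge0$ and $y>0$,
\begin{gather*}
y\le\imag\hat f_t(iy)\le\sqrt{y^2+4t},\qquad
|\real\hat f_t(iy)|\le\max_{s\le t}|U_s|,\\
|\hat f_t'(iy)|\ge e^{-2t/y^2}.
\end{gather*}
\end{Lemma}

\begin{proof}
The bounds on the imaginary part and on the derivative are immediate from \eqref{polar}. Let $\sigma$ be the last zero of $X$ in $[0,t]$. The drift $-2X/|Z|^2$ of $X$ points towards $0$, so $|X_t|\le|V_t-V_\sigma|=|U_{t-\sigma}|$.
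\end{proof}

The next result shows that a bound on the derivative which is averaged over time is enough for H\"older continuity.

\begin{Proposition}\label{chain}
Let $0\le t_0<t_1$, $\lambda>0$, $\zeta\in\mathbb R$, and $0<\alpha<(\lambda+\zeta-2)/(2\lambda)$. Suppose there is a constant $C$ such that, for all $n\ge1$ and $y=2^{-n}$,
\begin{gather}
|U_{t+u}-U_t|\le Cny\qquad(t_0\le t\le t_1,\ 0\le u\le y^2),\label{levy}\\
\int_{t_0}^{t_1+1}|\hat f_t'(iy)|^\lambda\,dt\le Cn^3y^\zeta .\label{average}
\end{gather}
Then the functions $t\mapsto\hat f_t(i2^{-n})$ converge uniformly on $[t_0,t_1]$, and their limit $\gamma$ is $\alpha$-H\"older there.
\end{Proposition}

\begin{proof}
Below, $c$ denotes constants that do not depend on $n$, $t$ or $u$. Let $t\in[t_0,t_1]$, $y=2^{-n}$, $0\le u\le y^2$, and $K=(C+3)n$. By Lemma~\ref{crude} and \eqref{levy}, the point $w=\hat f^{(t)}_u(iy)$ lies in $yD_K$. The chain rule in \eqref{flow} and the two preceding lemmas give
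\[
|\hat f_{t+u}'(iy)|\ge e^{-2}|\hat f_t'(w)|\ge e^{-2}K^{-25}|\hat f_t'(iy)| .
\]
Raise this to the power $\lambda$, integrate over $u\in[0,y^2]$, and use \eqref{average}. The result is
\[
y\,|\hat f_t'(iy)|\le c\,n^{25+3/\lambda}\,y^{(\lambda+\zeta-2)/\lambda}.
\]
Since $\hat f_{t+u}(iy)=\hat f_t(w)$ and $iy/2\in yD_K$, Lemma~\ref{koebe} now shows that
\[
|\hat f_t(iy/2)-\hat f_t(iy)|+|\hat f_{t+u}(iy)-\hat f_t(iy)|
\le cK^{26}y\,|\hat f_t'(iy)|\le c\,y^{2\alpha}.
\]
Summing the bound on the first term over dyadic scales gives uniform convergence, with $|\gamma(t)-\hat f_t(iy)|\le c\,y^{2\alpha}$. The bound on the second term then gives $|\gamma(t+u)-\gamma(t)|\le c\,y^{2\alpha}$ whenever $t+u\le t_1$. For $0<u\le1/4$, choose $n$ with $y^2/4<u\le y^2$. Longer increments are sums of boundedly many of these.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

If $\kappa=0$, then $\gamma(t)=2i\sqrt t$ and $\alpha_*=1$, so the theorem is clear. From now on $\kappa>0$. We use the parameters of \cite{JVL11,JVL12}. For $0<r\le r_c:=\frac12+\frac4\kappa$, let
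\begin{gather*}
\lambda=r\Bigl(1+\frac\kappa4\Bigr)-\frac{\kappa r^2}{8},\qquad
\zeta=r-\frac{\kappa r^2}{8},\\
\beta=\frac{\kappa r-4}{4+\kappa-\kappa r},\qquad
\rho=\lambda\beta+\zeta=\frac{\kappa^2r^2}{8(4+\kappa-\kappa r)}.
\end{gather*}
In this range $\lambda>0$ and $\beta>-1$. Both $\beta$ and $\rho$ are continuous and strictly increasing in $r$, and $\beta(r_c)=1$. Put
\[
r_+=\frac{4(\sqrt{8+\kappa}-2)}{\kappa}=r_c-\frac{(\sqrt{8+\kappa}-4)^2}{2\kappa},
\]
and let the subscript $+$ denote values at $r_+$. Since $4+\kappa-\kappa r_+=(\sqrt{8+\kappa}-2)^2$, we find
\begin{equation}\label{critical}
\rho_+=2,\qquad
\alpha_*=\frac{1-\beta_+}{2}=\frac{\lambda_++\zeta_+-2}{2\lambda_+}.
\end{equation}
The numbers $\beta_+$ and $2-\zeta_+=\lambda_+\beta_+$ have the same sign as $\kappa-1$.

\subsection{Lower bound}

We need the following estimate, which is proved in Section~\ref{momsec}.

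\begin{Lemma}\label{moment}
For $0<r\le r_c$ and $y,T>0$,
\[
\E\int_0^T|\hat f_t'(iy)|^\lambda\,|\hat f_t(iy)|^{\zeta-2}\,dt
\le\frac{y^\zeta}{4}\log\Bigl(1+\frac{4T}{y^2}\Bigr).
\]
\end{Lemma}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Fix $r$. Take $T=3$ and $y=2^{-n}$ in Lemma~\ref{moment}, divide by $n^3y^\zeta$, and sum over $n$. The sum is finite, so almost surely there is a $C<\infty$ such that
\begin{equation}\label{weighted}
\int_0^3|\hat f_t'(iy)|^\lambda\,|\hat f_t(iy)|^{\zeta-2}\,dt\le Cn^3y^\zeta
\qquad(y=2^{-n},\ n\ge1).
\end{equation}
By L\'evy's modulus of continuity \cite[Theorem I.2.7]{RY99}, condition \eqref{levy} holds almost surely on every bounded interval. To apply Proposition~\ref{chain}, it remains to bound the factor $|\hat f_t(iy)|^{\zeta-2}$ from below.

If $\kappa\ge1$, take $r=r_+$. Then $\zeta\le2$, and $|\hat f_t(iy)|$ is bounded for $t\le3$ and $y\le1$ by Lemma~\ref{crude}. So \eqref{average} holds with $[t_0,t_1]=[0,1]$. By \eqref{critical}, $\gamma$ is $\alpha$-H\"older on $[0,1]$ for all $\alpha<\alpha_*=\alpha_0$.

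If $\kappa<1$, then $\zeta_+>2$, so there is an $r\in(0,r_+)$ with $\zeta=2$. For this $r$ the factor equals $1$. Proposition~\ref{chain} shows that $\gamma$ is $\alpha$-H\"older on $[0,2]$ for all $\alpha<1/2=\alpha_0$, and that $\hat f_t(i2^{-n})\to\gamma(t)$ uniformly on $[0,2]$. Together with (B), this shows that for each $\epsilon\in(0,1)$ the numbers $|\hat f_t(i2^{-n})|$, $t\in[\epsilon,2]$, $n\ge1$, are bounded away from zero. Now \eqref{weighted} with $r=r_+$ gives \eqref{average} with $[t_0,t_1]=[\epsilon,1]$. Hence $\gamma$ is $\alpha$-H\"older on $[\epsilon,1]$ for all $\alpha<\alpha_*$.
\end{proof}

\subsection{Upper bound}

The only estimate needed here is the following one, which is also proved in Section~\ref{momsec}.

\begin{Lemma}\label{onepoint}
Let $0<r<r_c$ and $\delta>0$. For all sufficiently large $n$ and all $t\in[1/2,1]$,
\[
\PP\Bigl\{\hat f_t(i/n)\in D_{n^\delta},\ \
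n^{\beta-\delta}\le|\hat f_t'(i/n)|\le n^{\beta+\delta}\Bigr\}\ge n^{-\rho-\delta}.
\]
\end{Lemma}

Fix $\alpha>\alpha_*$. For a curve $\eta$ and $K\ge2$, define
\[
\|\eta\|_K=\sup\left\{\frac{|\eta(t)-\eta(s)|}{(t-s)^\alpha}:\
0\le s<t\le1,\ \ \eta(s),\eta(t)\in D_K\right\},
\]
with $\sup\emptyset=0$. Since $D_K$ is open, the supremum may be taken over rational times, so it is measurable.

\begin{Proposition}\label{tail}
There is a $K\ge2$ such that $\PP\{\|\gamma\|_K=\infty\}>0$.
\end{Proposition}

\begin{proof}
By \eqref{critical}, we can choose $r\in(0,r_+)$ with $1-\beta<2\alpha$. Then $\rho<2$ and $\beta<1$. Choose $\delta>0$ with
\begin{equation}\label{delta}
28\delta<\min\{2-\rho,\ 1-\beta,\ 2\alpha-(1-\beta)\}.
\end{equation}
Let $n$ be a large even integer and $K=2n^\delta$. For $n^2/2\le j<n^2$, put
\[
\varphi_j(z)=\hat f_{j/n^2}(z/n),\qquad \gamma_j=\gamma^{j/n^2,\,1/n},
\]
and let $G_j$ be the event in Lemma~\ref{onepoint} with $t=j/n^2$. The curves $\gamma_j$ are independent copies of $\gamma|_{[0,1]}$. For each $j$, the event $G_j$ is independent of $\gamma_j$, because it depends only on the driving function up to time $j/n^2$.

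On $G_j$ we have $n^{\beta-1-\delta}\le|\varphi_j'(i)|\le n^{\beta-1+\delta}$. If $n$ is large, Lemma~\ref{koebe} and \eqref{delta} give, for $z,w\in D_K$,
\begin{align*}
|\varphi_j(z)-\varphi_j(i)|&\le2^{27}n^{\beta-1+27\delta}\le n^{-\delta}/2,\\
|\varphi_j(z)-\varphi_j(w)|&\ge2^{-25}n^{\beta-1-26\delta}|z-w|\ge2n^{-2\alpha}|z-w| .
\end{align*}
Since $\varphi_j(i)\in D_{n^\delta}$, the first line shows that $\varphi_j(D_K)\subset D_K$. By \eqref{markov}, $\gamma((j+s)/n^2)=\varphi_j(\gamma_j(s))$ whenever $\gamma_j(s)\in D_K$. The second line therefore shows that
\begin{equation}\label{double}
\|\gamma\|_K\ge2\|\gamma_j\|_K\quad\text{on }G_j .
\end{equation}
For large $n$ we also have
\begin{equation}\label{mean}
\sum_j\PP(G_j)\ge\tfrac12\,n^{2-\rho-\delta}\ge2,
\qquad \PP\{\|\gamma\|_K>0\}>0 .
\end{equation}
The last inequality holds because $\gamma[0,1]$ is a connected set which contains $0$ and has positive half-plane capacity. It thus contains two distinct points of $\HH$, and $D_K$ increases to $\HH$ as $n\to\infty$. We now fix an $n$ for which \eqref{double} and \eqref{mean} hold.

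Let $p(x)=\PP\{\|\gamma\|_K>x\}$ for $x>0$. By \eqref{double} and independence, $p(2x)\ge\PP(G_j)\,p(x)$. As $p$ is nonincreasing and positive near $0$, it is positive everywhere. Next let $A_j=\{\|\gamma_j\|_K>x\}$. By \eqref{double}, Bonferroni's inequality and \eqref{mean},
\begin{align*}
p(x)\ge p(2x)&\ge\PP\Bigl(\bigcup_j(G_j\cap A_j)\Bigr)\\
&\ge\sum_j\PP(G_j\cap A_j)-\sum_{j<k}\PP(A_j\cap A_k)\\
&\ge2p(x)-n^4p(x)^2 .
\end{align*}
Dividing by $p(x)$, we get $p(x)\ge n^{-4}$ for all $x>0$. Now let $x\to\infty$.
\end{proof}

\begin{Remark}
The events $G_j$ are dependent, and $G_k$ depends on $\gamma_j$ for $j<k$. This does no harm, because we drop $G_j$ and $G_k$ from the pair terms. The price is the factor $n^4$, which is a constant.
\end{Remark}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $K$ be as in Proposition~\ref{tail} and put $q=\PP\{\|\gamma\|_K=\infty\}>0$. Given a deterministic interval $I\subset[0,\infty)$ of finite positive length, divide it into $k$ intervals $[t,t+y^2]$ of equal length. The $k$ curves $\gamma^{t,y}$ are independent copies of $\gamma|_{[0,1]}$. If one of them has $\|\gamma^{t,y}\|_K=\infty$, then \eqref{markov} and Lemma~\ref{koebe} show that $\gamma$ is not $\alpha$-H\"older on $I$. So $\gamma$ is $\alpha$-H\"older on $I$ with probability at most $(1-q)^k$ for every $k$, that is, with probability zero.

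Apply this to all rational $\alpha>\alpha_*$ and all intervals with rational endpoints. Almost surely, there is then no nondegenerate interval on which $\gamma$ is H\"older of an order greater than $\alpha_*$. Finally, \eqref{base} and $\gamma(0)=0$ exclude every order greater than $1/2$ on $[0,1]$.
\end{proof}

\section{Moments of derivatives}\label{momsec}

It remains to prove Lemmas \ref{moment} and \ref{onepoint}. In this section $Z$ solves \eqref{reverse} for all $s\ge0$, with $V=\sqrt\kappa B$ and $B$ a standard Brownian motion. By time reversal of Brownian motion, for each fixed $t$ the pair $(Z_t,\Delta_t)$ has the law of $(\hat f_t(iy),|\hat f_t'(iy)|)$. Define
\[
m_t=\sqrt\kappa\int_0^t\frac{\cos\theta_s}{|Z_s|}\,dB_s .
\]
By \eqref{polar}, $d\langle m\rangle_s=\frac\kappa2\cos^2\theta_s\,dL_s$. Therefore
\begin{equation}\label{bracket}
\langle m\rangle_t=\frac\kappa4(L_t+\log\Delta_t)\le\frac\kappa2L_t,
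\qquad L_t\le\frac12\log\Bigl(1+\frac{4t}{y^2}\Bigr).
\end{equation}
It\^o's formula gives $d\log Z=\sqrt\kappa\,Z^{-1}dB-(2+\frac\kappa2)Z^{-2}ds$. Taking real parts, we obtain
\begin{equation}\label{ito}
\log\frac{|Z_t|}{y}=m_t-\Bigl(1+\frac\kappa4\Bigr)\log\Delta_t .
\end{equation}
Since $\langle m\rangle_t$ has a deterministic bound, Novikov's criterion shows that $M_t=\exp(rm_t-\frac{r^2}{2}\langle m\rangle_t)$ is a martingale with mean $1$. By \eqref{bracket} and \eqref{ito},
\begin{equation}\label{mart}
M_t=\Delta_t^\lambda\Bigl(\frac{|Z_t|}{y}\Bigr)^{\zeta}\Bigl(\frac{|Z_t|}{Y_t}\Bigr)^{\kappa r^2/8}.
\end{equation}

\subsection{Proof of Lemma \ref{moment}}

The last factor in \eqref{mart} is at least $1$. By Tonelli's theorem, the martingale property and \eqref{polar}, the expectation in the lemma is at most
\[
y^\zeta\int_0^T\E\Bigl[\frac{M_t}{|Z_t|^2}\Bigr]dt
=y^\zeta\,\E\Bigl[M_T\int_0^T\frac{dt}{|Z_t|^2}\Bigr]
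=\frac{y^\zeta}{2}\,\E[M_TL_T].
\]
Now use the bound on $L_T$ in \eqref{bracket} and $\E[M_T]=1$. \qed

\subsection{Proof of Lemma \ref{onepoint}}

Let $y=1/n$ and $t\in[1/2,1]$, and define $\PP_*$ by $d\PP_*=M_t\,d\PP$. By Girsanov's theorem, $N_s=m_s-r\langle m\rangle_s$, $0\le s\le t$, is a $\PP_*$-martingale with $\langle N\rangle_t=\langle m\rangle_t\le\frac\kappa2\log(3n)$. Put
\[
R=\sqrt{\kappa\log(3n)},\qquad E=\Bigl\{\max_{s\le t}|N_s|\le R\Bigr\}.
\]
Doob's maximal inequality gives $\PP_*(E)\ge1/2$. We now argue pathwise on $E$. The constants in $O(R)$ depend only on $\kappa$ and $r$.

Let $\ell_s=\log(|Z_s|/Y_s)\ge0$, so that $\ell_0=0$ and $\sin\theta_s=e^{-\ell_s}$. Substituting $m=N+r\langle m\rangle$ and \eqref{bracket} into \eqref{ito}, we get
\begin{equation}\label{key}
\ell_s=N_s+b\,(\beta L_s-\log\Delta_s),\qquad b=\frac{4+\kappa-\kappa r}{4}>0 .
\end{equation}
By \eqref{polar},
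\[
d(\beta L_s-\log\Delta_s)=\bigl(\beta-1+2e^{-2\ell_s}\bigr)\,dL_s .
\]
Since $r<r_c$, we have $-1<\beta<1$. The drift of $\ell$ is thus negative whenever $\ell>\ell_*:=\frac12\log\frac{2}{1-\beta}>0$. If $\ell_s>\ell_*$ and $\sigma$ is the last time before $s$ at which $\ell=\ell_*$, it follows that $\ell_s\le\ell_*+N_s-N_\sigma$. Hence
\[
0\le\ell_s\le\ell_*+2R,\qquad 0\le s\le t .
\]
By \eqref{polar}, $Y_t^2=y^2+4\int_0^te^{-2\ell_s}ds$, which lies between $2e^{-2\ell_*-4R}$ and $5$. Consequently
\[
\log Y_t=O(R),\qquad \log|Z_t|=O(R),\qquad L_t=\log n+O(R).
\]
Now \eqref{key} and \eqref{mart} give
\[
\log\Delta_t=\beta\log n+O(R),\qquad \log M_t=\rho\log n+O(R).
\]
Since $R=o(\log n)$, for large $n$ we have $Z_t\in D_{n^\delta}$, $n^{\beta-\delta}\le\Delta_t\le n^{\beta+\delta}$ and $M_t\le n^{\rho+\delta}/2$ on $E$, uniformly in $t\in[1/2,1]$. The probability in the lemma is therefore at least
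\[
\PP(E)=\int_EM_t^{-1}\,d\PP_*\ge2n^{-\rho-\delta}\,\PP_*(E)\ge n^{-\rho-\delta}.
\]
This proves the lemma and completes the proof of Theorem~\ref{main}. \qed

\end{document}
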